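# Exact vacuum stability and the viable parameter space of the type-II seesaw model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the electroweak vacuum of the type-II seesaw model is the global minimum of the tree-level scalar potential. The answer is a set of four closed-form conditions that are necessary and sufficient. They cover all field directions and involve no expansion in the lepton-number-violating coupling $\mu$. Two of them reveal deeper neutral and charge-breaking vacua at points that pass the usual boundedness and unitarity tests. For heavy triplets they raise the lower limit on $\lambda_1+\lambda_4$ from below $-7.7$ to $-2.2$. For a small triplet vacuum expectation value we also eliminate the triplet self-couplings, which gives the theoretically allowed region analytically. As a consequence, the solution with a sign-reversed $h\to\gamma\gamma$ amplitude, which the usual constraints allow up to at least $m_{H^{++}}=225$ GeV, is excluded for $m_{H^{++}}\ge120$ GeV. These bounds do not depend on how the new scalars decay.

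## 1 Introduction

Neutrino masses call for physics beyond the Standard Model (SM). An economical source for them is the type-II seesaw mechanism [1], in which a scalar triplet $\Delta$ couples to two lepton doublets. A trilinear coupling $\mu$ to the Higgs doublet gives the triplet a small vacuum expectation value (vev) $v_t$. The triplet may be light enough to be produced at colliders.

Primulando, Julio and Uttayarat [2] mapped the viable parameter space of this model. They first scanned the scalar sector under perturbativity, unitarity, boundedness from below, electroweak precision and Higgs constraints, and then applied collider limits. The collider limits have since become stronger, but regions dominated by cascade decays remain largely open [3,4]. Constraints that are independent of the decay modes are therefore especially useful.

The stability requirement in refs. [2,4] is that the potential be bounded from below, a condition worked out in refs. [5–7]. It does not guarantee that our vacuum is the deepest one, and this stronger requirement has been studied only in part.

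- Xu [8] obtained a necessary and sufficient condition for perturbatively small $\mu$. It relies on a numerically tested conjecture that local minima have no singly-charged vev.
- Ferreira and Gonçalves [9] derived exact relations between the depths of stationary points, and a criterion for stability against charge breaking at $\mu=0$. For $\mu\neq0$ they searched for deeper vacua in a numerical scan, which produced no deeper neutral minimum with both vevs nonzero.
- Ref. [10] treats general multiplets with vanishing vev.

To our knowledge, no closed-form criterion has been given for arbitrary $\mu$.

In this paper we derive such a criterion and use it to reduce the viable parameter space. We show that deeper neutral minima with both vevs nonzero do occur, and we prove the conjecture of ref. [8]. All results are analytic. We do not revisit the direct-search or lepton-flavor limits, which apply in addition to ours.

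The paper is organized as follows. Section 2 introduces the model and reduces its potential to three variables. Section 3 states and derives the stability criterion. Section 4 applies it to the parameter space, and section 5 contains our conclusions. The conjecture of ref. [8] is proved in the appendix.

## 2 The model

### 2.1 Scalar sector

We use the conventions of refs. [2,5]. The scalar fields are

$$
\Phi=\begin{pmatrix}\phi^+\\ \phi^0\end{pmatrix},\qquad
\Delta=\begin{pmatrix}\Delta^+/\sqrt2&\Delta^{++}\\ \Delta^0&-\Delta^+/\sqrt2\end{pmatrix},
$$

and their potential is

$$
\begin{aligned}
V={}&-m_\Phi^2\Phi^\dagger\Phi+M^2\,\mathrm{Tr}\,\Delta^\dagger\Delta+(\mu\,\Phi^Ti\sigma^2\Delta^\dagger\Phi+\text{h.c.})+\frac\lambda4(\Phi^\dagger\Phi)^2\\
&+\lambda_1\Phi^\dagger\Phi\,\mathrm{Tr}\,\Delta^\dagger\Delta+\lambda_2(\mathrm{Tr}\,\Delta^\dagger\Delta)^2+\lambda_3\mathrm{Tr}(\Delta^\dagger\Delta)^2+\lambda_4\Phi^\dagger\Delta\Delta^\dagger\Phi ,
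\end{aligned}\tag{2.1}
$$

with $\mu>0$. The electroweak vacuum has $\phi^0=v_d/\sqrt2$ and $\Delta^0=v_t/\sqrt2$, where $v^2=v_d^2+2v_t^2=(246\text{ GeV})^2$. We abbreviate $\lambda_{14}=\lambda_1+\lambda_4$ and $\lambda_{23}=\lambda_2+\lambda_3$, and define

$$
M_\Delta^2=\frac{\mu v_d^2}{\sqrt2v_t},\qquad
\hat\lambda=\lambda-\frac{4\mu^2}{M_\Delta^2}=\lambda-\frac{8M_\Delta^2v_t^2}{v_d^4},\qquad
\tilde\lambda=\min\Big(\lambda_{23},\ \lambda_2+\frac{\lambda_3}2\Big).\tag{2.2}
$$

Stationarity requires

$$
m_\Phi^2=\frac\lambda4v_d^2+\frac{\lambda_{14}}2v_t^2-\sqrt2\mu v_t,\qquad
M^2=M_\Delta^2-\frac{\lambda_{14}}2v_d^2-\lambda_{23}v_t^2 .\tag{2.3}
$$

The masses we need are

$$
m_{H^{++}}^2=M_\Delta^2-\frac{\lambda_4}2v_d^2-\lambda_3v_t^2,\qquad m_A^2=M_\Delta^2\Big(1+\frac{4v_t^2}{v_d^2}\Big),\tag{2.4}
$$

and the eigenvalues $m_h^2$ and $m_H^2$ of

$$
\mathcal M^2=\begin{pmatrix}\lambda v_d^2/2&n\,v_tv_d\\ n\,v_tv_d&M_\Delta^2+2\lambda_{23}v_t^2\end{pmatrix},\qquad
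n=\lambda_{14}-\frac{2M_\Delta^2}{v_d^2}.\tag{2.5}
$$

The 125-GeV state $h$ has components $(\cos\alpha,\sin\alpha)$ in this basis. Equations (2.3) and (2.5) give

$$
(m_H^2-m_h^2)\sin2\alpha=\frac{4v_t}{v_d}\,(M^2+\lambda_{23}v_t^2).\tag{2.6}
$$

### 2.2 Reduction of the potential

The matrix $S=\Delta\,i\sigma^2$ is symmetric. The gauge group acts as $\Phi\to W\Phi$ and $S\to WSW^T$ with $W\in U(2)$. By the Takagi factorization we can therefore choose $S=\mathrm{diag}(b,a)$ with $a,b\ge0$.

Let $x=\Phi^\dagger\Phi$ and $p=|\phi^0|^2/x$. In this gauge the orientation of the doublet enters $V$ only through

$$
x\Big[p\,(\lambda_4a^2-2\mu a\cos\gamma_a)+(1-p)(\lambda_4b^2-2\mu b\cos\gamma_b)\Big],\tag{2.7}
$$

where $\gamma_a=2\arg\phi^0$ and $\gamma_b=2\arg\phi^+$. This expression is smallest when both cosines equal one and $p$ is $0$ or $1$. The two values of $p$ are related by $a\leftrightarrow b$. The infimum of the full potential is thus the infimum of

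$$
V=-m_\Phi^2x+M^2(a^2+b^2)-2\mu ax+\frac\lambda4x^2+x(\lambda_{14}a^2+\lambda_1b^2)+\lambda_{23}(a^4+b^4)+2\lambda_2a^2b^2\tag{2.8}
$$

over $x\ge0$. Negative $a$ and $b$ also describe actual field configurations, so we let both range over the real line. For $x>0$, a nonzero $b$ breaks electric charge.

The electroweak vacuum is at $x_0=v_d^2/2$, $a_0=v_t/\sqrt2$, $b=0$. Call its energy $V_0$, and put

$$
\xi=x-x_0,\qquad \delta=a-a_0,\qquad \eta=a^2-a_0^2,\qquad B=b^2 .
$$

Using eq. (2.3), the difference $U=V-V_0$ becomes

$$
U=M_\Delta^2\delta^2-2\mu\xi\delta+m_{H^{++}}^2B+\frac\lambda4\xi^2+\lambda_{14}\xi\eta+\lambda_{23}(\eta^2+B^2)+\lambda_1\xi B+2\lambda_2\eta B .\tag{2.9}
$$

Since $\mu x_0=M_\Delta^2a_0$, its neutral part can be written as

$$
U\big|_{b=0}=M_\Delta^2\Big(a-\frac{a_0x}{x_0}\Big)^2+\frac{\hat\lambda}4\xi^2+\lambda_{14}\xi\eta+\lambda_{23}\eta^2 .\tag{2.10}
$$

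Evaluating this at the origin gives

$$
V_0=-\frac{\hat\lambda}{16}v_d^4-\frac{\lambda_{14}}4v_d^2v_t^2-\frac{\lambda_{23}}4v_t^4 .\tag{2.11}
$$

## 3 Vacuum stability constraints

### 3.1 The stability criterion

We assume throughout that

$$
\tilde\lambda>0,\qquad m_{H^{++}}^2,\,M_\Delta^2>|\lambda_3|v_t^2,\qquad m_h^2,\,m_H^2>8\lambda_{23}\frac{v_t^4}{v_d^2}.\tag{3.1}
$$

For $\tilde\lambda<0$ the potential is unbounded at $\Phi=0$, so the first inequality discards only the marginal case $\tilde\lambda=0$. The others hold automatically if $|\lambda_i|\le4\pi$, $v_t\le8$ GeV and all scalars are heavier than 30 GeV.

For $0\le\zeta\le1$, define

$$
\begin{aligned}
\lambda_\times&=\lambda_1+\lambda_4\zeta, &\lambda_\Delta&=\lambda_2+\lambda_3[\zeta^2+(1-\zeta)^2],\\
\omega&=\lambda_2+\lambda_3\zeta, & m_\zeta^2&=\zeta\,\mathcal M^2_{22}+(1-\zeta)\,m_{H^{++}}^2 .
\end{aligned}\tag{3.2}
$$

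With $\epsilon=2v_t^2\zeta/m_\zeta^2$, define also the effective couplings

$$
\lambda^{\rm eff}=\lambda-\epsilon n^2,\qquad
\lambda_\times^{\rm eff}=\lambda_\times-\epsilon n\omega,\qquad
\lambda_\Delta^{\rm eff}=\lambda_\Delta-\epsilon\omega^2 .\tag{3.3}
$$

The terms of order $\epsilon^2$ cancel in the combination

$$
\begin{aligned}
P(\zeta)&\equiv m_\zeta^2\big[\lambda^{\rm eff}\lambda_\Delta^{\rm eff}-(\lambda_\times^{\rm eff})^2\big]\\
&=m_\zeta^2(\lambda\lambda_\Delta-\lambda_\times^2)-2v_t^2\zeta\,(n^2\lambda_\Delta-2n\omega\lambda_\times+\lambda\omega^2).
\end{aligned}\tag{3.4}
$$

Hence $P$ is a polynomial of degree at most three. It has at most one strict local minimum $\zeta_*$, which is a root of the quadratic equation $P'=0$.

Our main result is the following. **Under eq. (3.1), the electroweak vacuum is a global minimum of the potential (2.1) if and only if**

$$
\begin{aligned}
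\text{(i)}\quad&\lambda_1+\sqrt{\lambda\lambda_{23}}\ge0,\\
\text{(ii)}\quad&\lambda_{14}\ge0\quad\text{or}\quad\lambda_{14}^2\le\hat\lambda\,\lambda_{23},\\
\text{(iii)}\quad&\lambda_\times^{\rm eff}(\zeta_*)\ge0\quad\text{or}\quad P(\zeta_*)\ge0,\\
\text{(iv)}\quad&V_0\le0\quad\text{and}\quad M^2\ge-2\sqrt{\tilde\lambda\,|V_0|}.
\end{aligned}\tag{3.5}
$$

Condition (iii) is dropped if $P$ has no strict local minimum in $(0,1)$. Boundedness from below follows from eq. (3.5) and need not be imposed separately.

For $v_t\to0$ at fixed masses, conditions (i)–(iii) reduce to the boundedness conditions of refs. [6,7]. The comparison with $\Phi=0$ vacua behind condition (iv) is due to ref. [9]. What is new is the exact $\mu$ dependence in (ii) and (iii), and the fact that the four conditions together are sufficient.

To derive eq. (3.5), we treat $x\ge x_0$ and $x<x_0$ separately.

### 3.2 The region $x\ge x_0$

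Introduce polar coordinates centered on the vacuum, $\delta=t\cos\theta$ and $b=t\sin\theta$, and set $\zeta=\cos^2\theta$. Inserting $\eta=2a_0\delta+\delta^2$ in eq. (2.9) gives

$$
U=m_\zeta^2t^2+2a_0t\cos\theta\,(n\xi+2\omega t^2)+\frac\lambda4\xi^2+\lambda_\times\xi t^2+\lambda_\Delta t^4 .
$$

Completing the square in the first two terms yields the identity

$$
U=m_\zeta^2\Big[t+\frac{a_0\cos\theta}{m_\zeta^2}(n\xi+2\omega t^2)\Big]^2+Q_\zeta(\xi,t^2),\tag{3.6}
$$

where

$$
Q_\zeta(y,\tau)=\frac{\lambda^{\rm eff}}4y^2+\lambda_\times^{\rm eff}y\tau+\lambda_\Delta^{\rm eff}\tau^2 .
$$

We claim that $U\ge0$ for all $x\ge x_0$ exactly when every $Q_\zeta$ is copositive, that is, nonnegative for $y,\tau\ge0$. Sufficiency is immediate from eq. (3.6).

For necessity, first note that $\epsilon\le2v_t^2/\mathcal M_{22}^2$. This implies

$$
\lambda^{\rm eff}\ge\frac{2\det\mathcal M^2}{v_d^2\,\mathcal M^2_{22}}>0 .
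$$

Now suppose $Q_\zeta(y,\tau)<0$ for some $y,\tau\ge0$. Then $\tau>0$. Take $\xi=\rho y$ and $t=\sqrt{\rho\tau}$ with $\rho>0$, so that the bracket in eq. (3.6) equals

$$
\sqrt{\rho\tau}+\rho\,\frac{a_0\cos\theta}{m_\zeta^2}(ny+2\omega\tau).
$$

If the second term is nonzero, we can choose the sign of $\cos\theta$ and the value of $\rho$ so that the bracket vanishes. Then $U=\rho^2Q_\zeta(y,\tau)<0$. If the second term is zero, $U=\rho\,m_\zeta^2\tau+\rho^2Q_\zeta(y,\tau)$ is negative for large $\rho$. This proves the claim.

Next we show that $\lambda_\Delta^{\rm eff}\ge0$. By the argument just given, with $y=0$, it is enough to show that $U\ge0$ at $x=x_0$. There

$$
U=M_\Delta^2\delta^2+m_{H^{++}}^2B+\lambda_{23}(\eta^2+B^2)+2\lambda_2\eta B .
$$

For $\lambda_3\ge0$, the last two terms equal $\tilde\lambda(\eta+B)^2+\tfrac12\lambda_3(\eta-B)^2\ge0$. For $\lambda_3<0$, they equal $\tilde\lambda(\eta+B)^2+2|\lambda_3|\eta B$. This is at least $-|\lambda_3|v_t^2B$, because $\eta\ge-a_0^2$. In both cases eq. (3.1) gives $U\ge0$.

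Both diagonal coefficients of $Q_\zeta$ are thus nonnegative. The elementary two-variable copositivity test [11] then reads

$$
\lambda_\times^{\rm eff}(\zeta)\ge0\quad\text{or}\quad P(\zeta)\ge0,\qquad\text{for all }\zeta\in[0,1].\tag{3.7}
$$

It suffices to check three values of $\zeta$. Suppose that eq. (3.7) fails at some point, and let $J$ be the connected component of $\{\zeta\in[0,1]:\lambda_\times^{\rm eff}<0\}$ containing it. Wherever $\lambda_\times^{\rm eff}$ vanishes we have $P\ge0$. The negative minimum of $P$ on the closure of $J$ is therefore attained in $J$ itself, at $\zeta=0$, $\zeta=1$ or $\zeta=\zeta_*$.

At $\zeta=0$ we have $\epsilon=0$, and eq. (3.7) is condition (i). At $\zeta_*$ it is condition (iii). At $\zeta=1$, with $r=v_t/v_d$, direct substitution gives

$$
P(1)=M_\Delta^2(\hat\lambda\lambda_{23}-\lambda_{14}^2),\qquad
\lambda_\times^{\rm eff}(1)=\frac{M_\Delta^2}{\mathcal M_{22}^2}(\lambda_{14}+4\lambda_{23}r^2).\tag{3.8}
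$$

So eq. (3.7) agrees with condition (ii), unless both $-4\lambda_{23}r^2\le\lambda_{14}<0$ and $\hat\lambda\lambda_{23}<\lambda_{14}^2$. In that case $\hat\lambda<4|\lambda_{14}|r^2$, and the vector $e=(1,2r)^T$ satisfies

$$
e^T\mathcal M^2e=\frac{\hat\lambda}2v_d^2+4\lambda_{14}v_t^2+8\lambda_{23}r^2v_t^2<8\lambda_{23}r^2v_t^2 .
$$

Since $e^Te\ge1$, this contradicts the last inequality of eq. (3.1). We conclude that $U\ge0$ for all $x\ge x_0$ if and only if conditions (i)–(iii) hold.

### 3.3 The region $x<x_0$

At $x=0$, the minimum of eq. (2.8) is zero for $M^2\ge0$ and $-M^4/(4\tilde\lambda)$ for $M^2<0$. Condition (iv) is therefore equivalent to $U\ge0$ at $x=0$.

It remains to show that $0<x<x_0$ gives no further condition. Assume (i)–(iv), and suppose that $U$ is negative somewhere in the slab $0\le x\le x_0$. Because $\tilde\lambda>0$, $U$ attains its minimum on the slab. It is nonnegative on both faces, so the minimum is an interior stationary point. The term $-2\mu ax$ forces $a>0$ there.

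The stationarity conditions are

$$
\begin{aligned}
&\frac\lambda2\xi+\lambda_{14}\eta+\lambda_1B=2\mu\delta,\\
&E\equiv\lambda_{14}\xi+2\lambda_{23}\eta+2\lambda_2B=\frac{\mu x}a-M_\Delta^2,\\
&B\,(m_{H^{++}}^2+\lambda_1\xi+2\lambda_2\eta+2\lambda_{23}B)=0 .
\end{aligned}\tag{3.9}
$$

They show that the terms of eq. (2.9) containing quartic couplings sum to $\mu\xi\delta+\tfrac12\eta E-\tfrac12m_{H^{++}}^2B$. The second condition can be written as $M_\Delta^2\delta-\mu\xi=-aE$. Together these give a depth formula of the kind derived in ref. [9],

$$
U=\tfrac12\big(m_{H^{++}}^2B-\delta^2E\big).\tag{3.10}
$$

Hence $U<0$ requires $E>0$, which means $0<a<a_0x/x_0<a_0$. It follows that

$$
\xi<0,\qquad -a_0^2<\eta<0,\qquad a_0^2E>m_{H^{++}}^2B .\tag{3.11}
$$

Suppose first that $B=0$. Then $E>0$ forces $\lambda_{14}<0$, and condition (ii) gives $\lambda_{14}^2\le\hat\lambda\lambda_{23}$. Equation (2.10) is then nonnegative, which is a contradiction.

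Suppose instead that $B>0$. The last two lines of eq. (3.9), together with eq. (2.4), give

$$
E+m_{H^{++}}^2=\lambda_4\xi+2\lambda_3(\eta-B),\qquad
E+M_\Delta^2=\lambda_4x+2\lambda_3(a^2-B).
$$

We use the first relation if $\lambda_4\ge0$ and the second if $\lambda_4<0$. In either case, with $m_0^2=\min(m_{H^{++}}^2,M_\Delta^2)$,

$$
E+m_0^2\le2|\lambda_3|(a_0^2+B).
$$

Multiplying by $a_0^2$ and using eq. (3.11), we obtain

$$
m_0^2\,(a_0^2+B)<|\lambda_3|v_t^2\,(a_0^2+B).
$$

This contradicts eq. (3.1), and completes the proof of eq. (3.5).

## 4 Viable model parameter space

We impose the same perturbativity and unitarity requirements as ref. [2], so that any change in the allowed region comes from eq. (3.5). They are $|\lambda|,|\lambda_i|\le4\pi$ and [5]

$$
\begin{aligned}
\Big|3\lambda+16\lambda_2+12\lambda_3\pm\sqrt{(3\lambda-16\lambda_2-12\lambda_3)^2+24(2\lambda_1+\lambda_4)^2}\Big|&\le64\pi,\\
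\Big|\lambda+4\lambda_2+8\lambda_3\pm\sqrt{(\lambda-4\lambda_2-8\lambda_3)^2+16\lambda_4^2}\Big|&\le64\pi .
\end{aligned}\tag{4.1}
$$

The other unitarity conditions listed there follow from perturbativity. With $\lambda_+=\lambda_1+\lambda_4/2$, the upper sign in the first line is equivalent to

$$
4\lambda_2+3\lambda_3\le u,\qquad u\equiv8\pi-\frac{6\lambda_+^2}{32\pi-3\lambda}.\tag{4.2}
$$

### 4.1 Heavy triplets

For $M_\Delta\gg v$, the Higgs mass is $m_h^2=\hat\lambda v_d^2/2+O(\lambda_iv_t^2)$. It therefore fixes $\hat\lambda\simeq0.516$, while $\lambda$ can be much larger. Boundedness from below is sensitive to $\lambda$, but condition (ii) is sensitive to $\hat\lambda$. A similar distinction is known from singlet threshold corrections to the Higgs quartic [12].

In particular, the strip

$$
-\sqrt{\lambda\lambda_{23}}<\lambda_{14}<-\sqrt{\hat\lambda\lambda_{23}}\tag{4.3}
$$

passes the neutral boundedness test, yet contains neutral configurations below the electroweak vacuum. It exists for every $\mu\ne0$. It is narrow when $M_\Delta v_t\ll v^2$ and wide when $M_\Delta v_t\sim v^2$.

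As an illustration, take $v_t=1$ GeV, $M_\Delta=14$ TeV, $\lambda=0.944$, $\lambda_1=-1$ and $\lambda_4=0$. Then $\hat\lambda=0.516$, $m_h\simeq125$ GeV and $M^2>0$. Table 1 gives two choices of $\lambda_2$ and $\lambda_3$. Both are perturbative, unitary and bounded from below, and neither has a deeper vacuum at $\Phi=0$.

| $(\lambda_2,\lambda_3)$ | $\lambda\tilde\lambda$ | $\hat\lambda\lambda_{23}$ | Condition violated | Deeper vacuum |
|---|---|---|---|---|
| $(1.5,\ 0)$ | 1.42 | 0.77 | (ii) | neutral |
| $(0,\ 2.4)$ | 1.13 | 1.24 | (iii) | charge-breaking, $\Phi\ne0$ |

*Table 1. Two points allowed by the usual constraints and excluded by eq. (3.5). Here boundedness requires $\lambda\tilde\lambda\ge1$, and condition (ii) requires $\hat\lambda\lambda_{23}\ge1$.*

For the first point, eq. (2.10) is negative at $a=a_0x/x_0$ and $\eta=\xi/3$, which corresponds to a triplet vev of about 20 TeV. The true vacuum is neutral, because for $\lambda_3=\lambda_4=0$ a stationary point with $x,B>0$ would require $\mu x/a=0$.

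For the second point, all neutral configurations have $U\ge0$. At $\zeta=0.6$, however, $\lambda^{\rm eff}\lambda_\Delta^{\rm eff}\simeq0.86$ while $\lambda_\times^{\rm eff}\simeq-1$, so eq. (3.7) fails. Condition (iii) is thus independent of the other three.

Equation (4.2) and $\lambda_3\le4\pi$ imply $\lambda_{23}\le3\pi$. Condition (ii) then gives a bound that holds for all $\lambda_2$ and $\lambda_3$:

$$
\lambda_1+\lambda_4\ge-\sqrt{3\pi\hat\lambda}\simeq-2.2 .\tag{4.4}
$$

The usual constraints are much weaker. They admit, for example, $\lambda=4\pi$, $\lambda_1=-7.7$, $\lambda_2=4.8$ and $\lambda_3=\lambda_4=0$. This point gives $m_h\simeq125$ GeV for $v_t=1$ GeV and $M_\Delta\simeq74$ TeV.

### 4.2 Light triplets

We now work to leading order in $v_t/v$ and $\alpha$, at fixed masses. This is appropriate for the benchmarks of ref. [2], which have $v_t\le0.1$ GeV and masses up to about 1 TeV. In this limit $\lambda=2m_h^2/v^2$ and

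$$
\begin{gathered}
m_{H^{++}}^2=M^2+\frac{\lambda_1}2v^2,\qquad m_{H^+}^2=M^2+\frac{\lambda_+}2v^2,\\
m_A^2=m_H^2=M^2+\frac{\lambda_{14}}2v^2 .
\end{gathered}\tag{4.5}
$$

The criterion becomes

$$
\lambda_\times+\sqrt{\lambda\lambda_\Delta}\ge0\quad\text{for all }\zeta\in[0,1],\qquad
M^2\ge-\frac{v^2}2\sqrt{\lambda\tilde\lambda}.\tag{4.6}
$$

The couplings $\lambda_2$ and $\lambda_3$ do not affect the spectrum here, and they can be eliminated exactly. Fix positive squared masses and $|\lambda_1|,|\lambda_4|\le4\pi$. **Perturbative, unitary values of $\lambda_2$ and $\lambda_3$ with a stable electroweak vacuum exist if and only if**

$$
\frac{\sqrt2\,|m_{H^+}^2-m_{H^{++}}^2|}{v^2}-\frac{\sqrt{\lambda u}}2\ \le\ \lambda_+\ \le\ \frac{2m_{H^+}^2}{v^2}+\frac{\sqrt{\lambda u}}2 ,\tag{4.7}
$$

**with one further test at large splitting.** If $|\lambda_4|$ exceeds both $2\lambda_+$ and $4\pi\sqrt{2\lambda/u}$, the first condition in eq. (4.6) must also hold at $\lambda_3=4\pi$, $\lambda_2=u/4-3\pi$. This test is never needed for $|\lambda_4|\le2.5$.

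To show necessity, write $s=2\zeta-1$. Equation (4.2) gives

$$
\lambda_\times=\lambda_++\frac{\lambda_4}2s,\qquad
\lambda_\Delta\le\frac14\big[u+\lambda_3(2s^2-1)\big].\tag{4.8}
$$

At $s=\pm1/\sqrt2$ the dependence on $\lambda_3$ drops out, so that $\tilde\lambda\le\lambda_\Delta\le u/4$. The two conditions of eq. (4.6) then give the two sides of eq. (4.7).

To show sufficiency, choose $\lambda_2=(u-3\lambda_3)/4$ with $0\le\lambda_3\le4\pi$. Since $0<u\le8\pi$, this choice is perturbative and saturates the first line of eq. (4.1). It also satisfies the second line, because $0<4\lambda_2+8\lambda_3\le28\pi$ and hence

$$
(32\pi-\lambda)(32\pi-4\lambda_2-8\lambda_3)>64\pi^2\ge4\lambda_4^2 .
$$

If $\lambda_+\ge|\lambda_4|/2$, take $\lambda_3=0$. Then $\lambda_\times\ge0$ and $\tilde\lambda=u/4$, so eq. (4.6) holds.

If $\lambda_+<|\lambda_4|/2$, one of $\lambda_1$ and $\lambda_{14}$ is negative, and eq. (4.5) gives $M^2>0$. Moreover $|\lambda_+|<2\pi$, so $u>4\pi$ and $\tilde\lambda>0$. What remains is to require, on $0\le s\le1$, the nonnegativity of the convex function

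$$
G(s)=\lambda_+-\frac{|\lambda_4|}2s+\frac12\sqrt{\lambda\,[u+\lambda_3(2s^2-1)]} .
$$

Its derivative at $s=1/\sqrt2$ is $-|\lambda_4|/2+\lambda_3\sqrt{\lambda/2u}$, which vanishes for $\lambda_3=|\lambda_4|\sqrt{u/2\lambda}$. If this value is at most $4\pi$, we choose it. The minimum of $G$ is then $G(1/\sqrt2)$, which is nonnegative by eq. (4.7).

Otherwise, for $\lambda_3=4\pi$ the minimum lies at some $s>1/\sqrt2$. Lowering $\lambda_3$ can only lower the bound (4.8) at that $s$. So $\lambda_3=4\pi$ is the most favorable choice, and it gives the additional test.

Since $u\le8\pi$, the upper bound in eq. (4.7) implies

$$
M^2\ge-\sqrt\pi\,m_hv\simeq-(233.5\text{ GeV})^2 .\tag{4.9}
$$

By eq. (2.6), this is a constraint on the mixing angle:

$$
(m_H^2-m_h^2)\sin2\alpha\ge-4\sqrt\pi\,m_hv_t .\tag{4.10}
$$

Table 2 shows its effect on three of the benchmarks of ref. [2].

| $(v/v_t)\sin\alpha$ | Theoretical constraints of ref. [2] | With eq. (4.10) |
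|---|---|---|
| $-2.46$ | $m_H\lesssim423$ GeV | $m_H\lesssim245$ GeV |
| $-24.6$ | $m_H\lesssim207$ GeV | $m_H\lesssim142$ GeV |
| $+24.6$ | no lower bound | $m_H\gtrsim105$ GeV |

*Table 2. Bounds before Higgs data are imposed. The middle column is for a degenerate triplet, and its upper limits come from $\lambda_1\le4\pi$. The last column holds for any mass splitting.*

### 4.3 Higgs data

The charged scalars shift the $h\to\gamma\gamma$ amplitude [13]. In the normalization of ref. [2], the amplitude is $-0.81+\delta_\gamma$, and the width relative to the SM is

$$
R_{\gamma\gamma}\simeq1-2.43\,\delta_\gamma+1.50\,\delta_\gamma^2 .\tag{4.11}
$$

Using eq. (4.5), the shift is

$$
\delta_\gamma=\frac{4F(m_{H^{++}})+F(m_{H^+})}{24},\qquad
F(m)=\Big(1-\frac{M^2}{m^2}\Big)A_s\Big(\frac{m_h^2}{4m^2}\Big).\tag{4.12}
$$

Here $A_s(\tau)=3(\arcsin^2\!\sqrt\tau-\tau)/\tau^2$ for $\tau\le1$. Its Taylor coefficients are positive, so it increases from $A_s(0)=1$.

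The range $0.81\le R_{\gamma\gamma}\le1.27$ found in ref. [2] has two solutions. One is SM-like, with $-0.11<\delta_\gamma<0.09$. The other reverses the sign of the amplitude, with $1.53<\delta_\gamma<1.73$.

The usual theoretical constraints allow the second solution up to at least 225 GeV. For example, a degenerate triplet of that mass with $\lambda_1=12.3$, $\lambda_2=1$ and $\lambda_3=\lambda_4=0$ satisfies them, and has $\delta_\gamma=1.60$ and $R_{\gamma\gamma}=0.95$. A more precise rate measurement cannot remove this solution, since the rate does not depend on the sign of the amplitude.

Vacuum stability does remove it. Let $m_{H^{++}}\ge120$ GeV. Equation (4.5) gives $m_{H^+}^2>m_{H^{++}}^2/2$, so $m_{H^+}>84.85$ GeV for any splitting. The values of $A_s$ at 120 GeV and 84.85 GeV are 1.176 and 1.458.

If $M^2\le0$, then $F\ge1$, and eq. (4.9) gives

$$
F(m_{H^{++}})\le5.63,\qquad F(m_{H^+})\le12.50 .
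$$

Consequently,

$$
\frac5{24}\le\delta_\gamma\le1.46,\qquad R_{\gamma\gamma}<0.65 .\tag{4.13}
$$

This is well outside the range above, and far below the combined signal strength $1.09\pm0.08$ used in ref. [4]. If instead $M^2>0$, then $F<A_s$ and $\delta_\gamma<0.26$, so the amplitude keeps its SM sign.

**For $m_{H^{++}}\ge120$ GeV, stability and the diphoton rate therefore exclude the sign-reversed solution and require $M^2>0$.** By eq. (2.6), they also force $\sin2\alpha$ to have the sign of $m_H-m_h$. These conclusions hold for all $\lambda_2$, $\lambda_3$ and mass splittings. In particular, they hold in the cascade region that direct searches leave open.

## 5 Conclusions and discussions

We have found necessary and sufficient conditions, eq. (3.5), for the electroweak vacuum of the type-II seesaw model to be the global minimum at tree level. They are exact in $\mu$ and $v_t$, and evaluating them requires nothing beyond square roots. They can replace both the boundedness test and a numerical search for other vacua.

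The criterion reduces the viable parameter space at both ends of the mass range. For heavy triplets, it exposes neutral and charge-breaking vacua with nonzero doublet vev and leads to $\lambda_1+\lambda_4\gtrsim-2.2$. For light triplets, it gives the allowed region in the analytic form (4.7) and bounds the mixing angle. Combined with Higgs data, it leaves only the SM-like diphoton solution for $m_{H^{++}}\ge120$ GeV.

Our results have three limitations. First, they are tree-level statements, like the theoretical constraints they strengthen. Loop corrections can move the boundaries when the couplings are large or the competing vacuum is distant. Second, we require absolute stability, so some excluded points may have a long-lived metastable vacuum. Third, we do not exclude the sign-reversed solution below 120 GeV, nor the SM-like part of the cascade region. Those must be tested by other measurements.

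## A Absence of singly-charged vevs

Ref. [8] conjectured, for $\mu=0$, that no local minimum has both a doublet vev and a singly-charged triplet vev in the gauge $\phi^+=0$. We show that every local minimum with $\Phi\ne0$ is gauge equivalent to one with $\phi^+=\Delta^+=0$. This holds for any $\mu$, apart from the case $\mu=\lambda_4=0$, where the relative orientation of $\Phi$ and $\Delta$ is a flat direction.

In the gauge of section 2.2, the statement is immediate if $p=0$, $p=1$ or $a=b=0$. Consider then a local minimum with $0<p<1$ and $(a,b)\ne(0,0)$.

By eq. (2.7), $V$ is linear in $p$. A positive semidefinite Hessian with $\partial_p^2V=0$ must have $\partial_p\partial_aV=\partial_p\partial_bV=0$. Hence

$$
\lambda_4a=\mu\cos\gamma_a,\qquad\lambda_4b=\mu\cos\gamma_b .\tag{A.1}
$$

The condition $\partial_pV=0$ then becomes $\lambda_4(a^2-b^2)=0$.

If $\lambda_4=0$, then $\mu\neq0$ and both cosines vanish. The potential is then not stationary in the phase that multiplies a nonzero $a$ or $b$, which is a contradiction.

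Thus $\lambda_4\ne0$ and $a=b>0$, and eq. (A.1) requires $\mu\neq0$. Minimality in the phases gives $\cos\gamma_a=\cos\gamma_b=1$. So $\Phi$ is real and $S$ is proportional to the identity. A real rotation now sets $\phi^+=0$ and leaves $S$ unchanged, so that $\Delta^+=0$.
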